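\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Co}{\mathscr C}
\newcommand{\Se}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Lb}{\mathbf L}
\newcommand{\cf}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
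\newcommand{\divg}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dz}{\partial_\zeta}
\newcommand{\dzb}{\partial_{\bar\zeta}}
\newcommand{\Coorvec}[1]{\frac{\partial}{\partial #1}}

\title{A Necessary and Sufficient Condition for Regular Coordinates\\ in Nirenberg's Complex Frobenius Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao proved that a complex Frobenius structure $\Se$ of H\"older-Zygmund class $\Co^\alpha$, $\alpha>1$, has Nirenberg coordinates of class $\Co^\alpha$. We replace this hypothesis by a necessary and sufficient one, which asks up to a full derivative less of $\Se$. Let $X$ be $C^k$ or $C^{k,\mu}$ with $k\ge0$ and $\mu$ any modulus of continuity, or $\Co^\sigma$ with $\sigma>0$. A continuous subbundle has Nirenberg coordinates with first derivatives in $X$ if and only if its annihilator is spanned by 1-forms which lie in $X$ together with their exterior derivatives, and whose integrability tensor and Levi form vanish. The Levi form is taken in the sense of distributions, and no further regularity of $\Se+\bar\Se$ is assumed. The case $X=C^0$ characterizes the structures that have $C^1$-coordinates. For $\Co^\alpha$-structures we also show that the coordinate vector fields lose at most one logarithm, only in the complex directions, and that this loss occurs.
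\end{abstract}
{\small\tableofcontents}

\section{Introduction}

Let $\Mf$ be a smooth manifold of dimension $r+2m+q$. We say that a continuous subbundle $\Se\le\C T\Mf$ has \textbf{type} $(r,m,q)$ if $\Se$ has rank $r+m$ and $\Se\cap\bar\Se$ has rank $r$ at every point. A $C^1$-chart
\[F=(F',F'',F'''):U\subseteq\Mf\to\R^r_t\times\C^m_z\times\R^q_s\]
\textbf{represents} $\Se$ if the vector fields $F^*\Coorvec{t^j}$ and $F^*\Coorvec{\bar z^k}$ span $\Se|_U$.\footnote{In \cite{Yao} the fields $F^*\Coorvec{z^k}$ are used instead. One passes between the two conventions by conjugating $F''$.} When $\Se$ is $C^1$, it is a \textbf{complex Frobenius structure} if both $\Se$ and $\Se+\bar\Se$ are involutive.

Nirenberg \cite{Nirenberg} showed that a smooth complex Frobenius structure is locally represented by smooth charts. In the H\"older-Zygmund classes $\Co^\alpha$, with $\Co^{\alpha-}=\bigcap_{\eps>0}\Co^{\alpha-\eps}$, one has the following.

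\setcounter{thm}{-1}
\begin{prop}[L. Yao {\cite[Theorem 1.1]{Yao}}]\label{Prop::Yao}
For $\alpha>1$, a $\Co^\alpha$-complex Frobenius structure is locally represented by a $\Co^\alpha$-chart $F$ with $F'\in C^\infty$ and $F^*\Coorvec t,F^*\Coorvec z\in\Co^{\alpha-}$.
\end{prop}

The exponent of the chart cannot be raised for general $\Co^\alpha$-structures. The hypothesis, however, is a full derivative away from being necessary: a $\Co^\alpha$-chart only forces $\Se\in\Co^{\alpha-1}$. In this paper we close that gap.

\subsection{A first look at the main results}

An \textbf{admissible class} $X$ is one of
\[C^k\ \ (k\ge0),\qquad C^{k,\mu}\ \ (k\ge0,\ \mu\text{ a concave modulus of continuity}),\qquad\Co^\sigma\ \ (\sigma>0).\]
All regularity statements are local. We write $X^1=\{f\in C^1:\nabla f\in X\}$. A differential form is of class $X_d$ if it lies in $X$ and so does its distributional exterior derivative.

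Let $\lambda=(\lambda^1,\dots,\lambda^{m+q})$ be a local frame of class $C^0_d$ for the annihilator $\Se^\bot$, and put $\Omega=\lambda^1\wedge\dots\wedge\lambda^{m+q}$. The restriction of $\lambda$ to $\bar\Se$ has rank $m$. So after reordering, we may locally write $\lambda=(\omega,\nu)$, where the $m$ components of $\omega$ are independent on $\bar\Se$. We call such a frame \textbf{adapted}. Choose continuous sections $L_1,\dots,L_m$ of $\Se$ with $\omega^k(\bar L_j)=\delta_j^k$, and set
\begin{equation}\label{Eqn::g}
g_k=\nu(\bar L_k),\qquad g=(g_1,\dots,g_m),\qquad\eta=\nu-g\,\omega,\qquad\Theta=d\nu-g\,d\omega .
\end{equation}
Here $g$ is a continuous $q\times m$ matrix, and $\eta$ is a continuous frame for $(\Se+\bar\Se)^\bot$.

\begin{defn}
An adapted frame of class $C^0_d$ is a \textbf{Frobenius frame} if
\begin{itemize}[nosep]
\item[(I)] $d\lambda$ vanishes on $\Se\times\Se$;
\item[(L)] $d(g_k\Omega)=g_k\,d\Omega+\Theta(\cdot,\bar L_k)\wedge\Omega$ in the sense of distributions, for $1\le k\le m$.
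\end{itemize}
\end{defn}

Given (I), condition (L) does not depend on the choice of the $L_k$. It is the weak form of the equations $Lg_k=\Theta(L,\bar L_k)$ for sections $L$ of $\Se$. If $\lambda$ is $C^1$, then $d\eta(L,\bar L_k)=\Theta(L,\bar L_k)-Lg_k$, so (L) says that the Levi form vanishes. Thus an adapted $C^1$-frame is a Frobenius frame exactly when $\Se$ is a complex Frobenius structure.

\begin{thm}\label{Thm::Main}
Let $X$ be an admissible class, let $\Se$ be a continuous subbundle of type $(r,m,q)$, and let $p_0\in\Mf$. The following are equivalent.
\begin{enumerate}[nosep,label=(\alph*)]
\item Near $p_0$, $\Se$ is represented by a chart $F$ of class $X^1$.
\item Near $p_0$, $\Se^\bot$ has a Frobenius frame of class $X_d$.
\end{enumerate}
When they hold, $F'$ can be taken smooth, and every adapted $C^0_d$-frame is a Frobenius frame near $p_0$.
\end{thm}

Condition (b) contains no hypothesis on $d\eta$. For $X=C^0$ the bundle $\Se+\bar\Se$ is merely continuous, and even the existence of its integral manifolds is part of the conclusion. For differentiable structures the theorem reads as follows.

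\begin{cor}\label{Cor::C1}
A $C^1$-complex Frobenius structure is locally represented by charts of class $X^1$ if and only if $\Se^\bot$ has local frames of class $X_d$. In particular, a structure of class $C^k$ or $C^{k,\mu}$ $(k\ge1)$, or $\Co^\alpha$ $(\alpha>1)$, is locally represented by charts of the same class.
\end{cor}

Embedded manifolds illustrate the gain of a derivative. Let $M\subset\C^m_z\times\C^q_w$ be a generic real submanifold of codimension $q$ and class $X^1$, with holomorphic tangent space $\{dw=g\,dz\}$. In general $T^{0,1}M$ is only of class $X$, but its annihilator has the closed frame $(dz,dw)|_M$.

\begin{cor}\label{Cor::Emb}
Such an $M$ is locally CR-diffeomorphic to $\C^m\times\R^q$, by maps of class $X^1$, if and only if the entries of $g$ are CR functions in the sense of distributions. If $M$ is $C^2$, this means that $M$ is Levi-flat.
\end{cor}

We also sharpen the last assertion of Proposition \ref{Prop::Yao}. Fix an integer $k>\alpha$ and let $\Delta_yf=f(\cdot+y)-f$. We write $f\in\Co^{\alpha,\log}$ if $f$ is continuous and locally $|\Delta_y^kf|\le C|y|^\alpha\log\frac1{|y|}$ for small $y$.

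\begin{thm}\label{Thm::Fields}
Let $1<\alpha\le\alpha_1,\alpha_2<\infty$. Let $\Se$ be a $\Co^\alpha$-complex Frobenius structure with $\Se\cap\bar\Se\in\Co^{\alpha_1}$ and $\Se+\bar\Se\in\Co^{\alpha_2}$. Then $\Se$ is locally represented by a chart with
\[F'\in C^\infty,\quad F''\in\Co^\alpha,\quad F'''\in\Co^{\alpha_2},\quad F^*\tfrac\partial{\partial t}\in\Co^{\alpha_1},\quad F^*\tfrac\partial{\partial z}\in\Co^{\alpha,\log}.\]
\end{thm}

In \cite{Yao} the estimate for $F^*\Coorvec t$ needs $\alpha_1\ge\alpha+1$, and Section 7 there asks whether it can be combined with $F''\in\Co^\alpha$ in general. The answer is yes, for an elementary reason. The logarithm is optimal:

\begin{thm}\label{Thm::Sharp}
For each $\alpha>1$ there is a $\Co^\alpha$-complex Frobenius structure of type $(0,1,1)$ near $0\in\R^3$ with the following property. No $C^1$-chart $F$ representing it satisfies $\Delta_y^k(F^*\Coorvec z)=o(|y|^\alpha\log\frac1{|y|})$ uniformly near $0$.
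\end{thm}

\subsection{Historical remarks}

The model for Theorem \ref{Thm::Main} is Hartman's form of the real Frobenius theorem \cite[Chapter VI]{Hartman}, which is the case $m=0$, $X=C^0$. In one complex variable, criteria of this kind for $C^1$-isothermal coordinates go back to Chern, Hartman and Wintner \cite{CHW} and Hartman \cite{Hartman58}.

Nonsmooth complex Frobenius structures were studied by Nijenhuis and Woolf \cite{NW}, Hill and Taylor \cite{HT}, and Gong \cite{Gong} before Proposition \ref{Prop::Yao}. For $q=0$ and $\Se\in\Co^\alpha$ there are $\Co^{\alpha+1}$-charts, by Malgrange \cite{Malgrange} and Street \cite{Street}. This gain fails in the classes $C^k$ \cite{YaoCk}, and Theorem \ref{Thm::Main} says exactly when it holds. Yao's thesis \cite{YaoThesis} treats $\Se\in\Co^\alpha$ with $\frac12<\alpha\le1$ when $\Se+\bar\Se$ is log-Lipschitz, and obtains H\"older homeomorphisms. We do not consider charts below $C^1$.

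Street and Yao \cite{SY} showed that a full $\Co^\sigma$-coframe with $\Co^\sigma$ exterior derivatives becomes $\Co^{\sigma+1}$ in suitable coordinates. Together with Proposition \ref{Prop::Yao}, this gives another route to the H\"older-Zygmund case of Theorem \ref{Thm::Main} under the extra hypothesis that $(\Se+\bar\Se)^\bot$ also has an $X_d$-frame. Most of our work goes into removing that hypothesis.

The reason it can be removed was seen by Barrett and Forn{\ae}ss \cite{BF}: the Levi foliation of a Levi-flat hypersurface in $\C^n$ is as smooth as the hypersurface. Levi-flat submanifolds of $\C^n$ of low smoothness were also studied by Airapetyan \cite{Air}; see Chirka's survey \cite{Chirka}. Corollary \ref{Cor::Emb} overlaps with these works and is included as an illustration. In our setting no embedding, and indeed no nonconstant CR function, is available at the outset.

\subsection{Idea of the proof}

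We straighten $\Se\cap\bar\Se$, then $\Se+\bar\Se$, and finally the complex structures on the leaves. The first and last steps use a single fixed point lemma. As in \cite{NW}, we solve for a parameterization rather than a chart. Pullback by an $X^1$-map preserves $X_d$, so all we need is a homotopy operator from $X_d$ to $X^1$. For the last step we build one from a de Rham homotopy and a $\bar\partial$-homotopy. Neither Malgrange's factorization nor Proposition \ref{Prop::Yao} is used.

For the middle step we place $\Mf$ in an almost complex manifold and attach analytic discs to it, following Bishop \cite{Bishop}; see \cite{KS} for the smooth almost complex theory. Condition (L) gives an energy inequality for families of discs. It shows that the height of a disc above $\Mf$ is almost harmonic at every scale, so that attached discs lie in $\Mf$. The discs through a point then sweep out a leaf. The transverse derivative of the leaves solves a Cauchy-Riemann system and is also real. This overdetermined problem gives the regularity of the foliation without loss.

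\subsection{Notations and organization}

We write $\B^n$ for the open unit ball of $\R^n$ and $\D$ for the unit disc. The letter $\eps$ is a small number, and $C$ and $O(\cdot)$ involve constants independent of $\eps$. We put $\V=\Se\cap T\Mf$ and $\E=(\Se+\bar\Se)\cap T\Mf$. For a form $\varphi$ in variables $(z,s)$, $\varphi'$ is its restriction to the slices $s=\text{const}$.

Section \ref{Sec::Prelim} contains preliminaries, and Section \ref{Sec::Two} the first and last steps. The Levi foliation is constructed in Section \ref{Sec::Discs}, and its regularity is proved in Section \ref{Sec::Reg}. Theorem \ref{Thm::Main} is proved in Section \ref{Sec::Proof}, and Theorems \ref{Thm::Fields} and \ref{Thm::Sharp} in Section \ref{Sec::Sharp}.

\section{Function Spaces and Forms with Continuous Differential}\label{Sec::Prelim}

A $C^k$-function is locally in $C^{k,\mu}$ for some $\mu$. So it suffices to prove Theorem \ref{Thm::Main} for $X=C^{k,\mu}$ and $X=\Co^\sigma$. Let $K$ be a product of two closed unit balls. We use the following standard facts.
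\begin{enumerate}[nosep,label=(X\arabic*)]
\item\label{X1} $X(K)$ is an algebra, stable under composition on the left with smooth maps, also for functions with values in Banach spaces. We have $\|f\circ\Phi\|_X\le C\|f\|_X$ for $\Phi$ in a bounded subset of $X^1$. The inverse function theorem holds in $X^1$.
\item\label{X2} A linear operator that is bounded on every $C^j(K)$, $j\ge0$, is bounded on $X(K)$, by real interpolation.
\item\label{X3} Closed balls of $X^1(K)$ are compact in $C^1(K)$.
\item\label{X4} $\|f(\delta\,\cdot)-f(0)\|_X\to0$ as $\delta\to0$.
\end{enumerate}
For $X=C^{0,\mu}$, the norm in \ref{X4} is taken with the modulus $\mu(\delta\,\cdot)/\mu(\delta)$, which defines the same class. This is harmless, because the norm bounds in \ref{X1} and \ref{X2} are uniform over concave moduli with $\mu(1)=1$.

If $\beta\in C^0_d$, its mollifications converge locally uniformly together with their differentials. Hence the Leibniz rule, the usual homotopy formulas, and $d\Phi^*\beta=\Phi^*d\beta$ for $\Phi\in C^1$ remain valid. For 1-forms the last identity also holds when $\Phi$ is a $W^{1,6}$-map of a disc. In particular (I) and (L) are invariant under $C^1$-diffeomorphisms, and $X_d$ is invariant under $X^1$-maps. We also note that a distributional equation in the first variable of a product, all of whose terms have continuous data, holds on every slice.

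\begin{lem}[Normalization]\label{Lem::Norm}
Let $\lambda$ be a Frobenius frame of class $X_d$ near $p_0$, and let $\eps>0$. After a constant change of frame, there are smooth coordinates $(t,z,u)\in\R^r\times\C^m\times\R^q$ centered at $p_0$ in which $\lambda$ is a Frobenius frame on the ball of radius $10$, and
\[\lambda=(dz,du)+\beta,\qquad\beta(0)=0,\qquad\|\beta\|_X+\|d\beta\|_X\le\eps .\]
\end{lem}
\begin{proof}
Choose an invertible matrix $A$ such that $A\eta(p_0)$ is real, and replace $\nu$ by $A(\nu-g(p_0)\omega)$. This replaces $g$ by $A(g-g(p_0))$ and $\Theta$ by $A\Theta$, so it preserves (I) and (L). Now $\re\omega,\im\omega,\nu$ are independent real covectors at $p_0$, and we choose coordinates with $\lambda(0)=(dz,du)$. Finally, pull back by the dilation $x\mapsto\delta x$, divide by $\delta$, and use \ref{X4}.
\end{proof}

\begin{lem}[Fixed points]\label{Lem::Fix}
Let $\Tc$ be a linear operator from vector-valued 1-forms on $K\subset\R^N$ to maps $K\to\R^N$. Suppose it is bounded from $C^0_d$ to $C^1$ and from $X_d$ to $X^1$. If $\|\beta\|_{X(2K)}+\|d\beta\|_{X(2K)}\le\eps$ and $\eps$ is small, there is a map $\Phi:K\to2K$ with
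\[\Phi=\id-\Tc(\Phi^*\beta),\qquad\|\Phi-\id\|_{X^1}\le C\eps .\]
In particular $\Phi$ is an $X^1$-diffeomorphism onto a neighborhood of $0$.
\end{lem}
\begin{proof}
The set $\{\|\Phi-\id\|_{X^1}\le\frac12\}$ is convex, and compact in $C^1$. On this set $\Phi^*\beta$ and $d\Phi^*\beta=\Phi^*d\beta$ have $X$-norm at most $C\eps$, by \ref{X1}. So $\Phi\mapsto\id-\Tc(\Phi^*\beta)$ maps the set into itself, and it is continuous for the $C^1$-topology. Schauder's theorem gives a fixed point.
\end{proof}

We quote two homotopy formulas on the unit ball $B\subset\C^m$. Here $H^{a,p}(B)$ is the Bessel potential space, with $a\in\R$ and $1<p<\infty$. Fix a real $\theta\in C_c^\infty(\frac12B)$ with $\int\theta=1$.

\begin{prop}\label{Prop::Homotopy}
There are linear operators $\Rc$ and $\Hc$, independent of $a$ and $p$, that lower the degree of forms by one and have the following properties.
\begin{enumerate}[nosep,label=(\roman*)]
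\item \textup{(Costabel and McIntosh \cite[Section 3]{CM})} $\Rc:H^{a,p}(B)\to H^{a+1,p}(B)$ is bounded and real. It satisfies $\varphi=d\Rc\varphi+\Rc d\varphi$ in positive degree, and $\Rc df=f-\int\theta f$ on functions.
\item \textup{(Yao \cite[Theorem 1.1]{YaoHom})} On $(0,j)$-forms with $j\ge1$, $\Hc:H^{a,p}(B)\to H^{a+1/2,p}(B)$ is bounded, and $\varphi=\bar\partial\Hc\varphi+\Hc\bar\partial\varphi$.
\end{enumerate}
\end{prop}

\section{Two Applications of the Fixed Point Lemma}\label{Sec::Two}

\subsection{The real Frobenius theorem}

The following is Hartman's theorem in the class $X$.

\begin{prop}\label{Prop::Real}
Near $0\in\R^r_t\times\R^n_y$, let $\V$ be the common kernel of the real 1-forms $\tau=dy+\beta$, where $\beta\in X_d$ and $\beta(0)=0$. Suppose $d\tau$ vanishes on $\V\times\V$. Then there is a local $X^1$-diffeomorphism $\Phi$ that preserves $t$, is the identity on $\{t=0\}$, and maps the span of the $\partial_{t^j}$ to $\V$.
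\end{prop}
\begin{proof}
After a dilation, $\beta$ is as in Lemma \ref{Lem::Fix}. Let $\mathcal P$ be the Poincar\'e operator of the homotopy $(t,y)\mapsto(ct,y)$, $0\le c\le1$, and let $\pi_0(t,y)=(0,y)$. Then
\[d\mathcal P\varphi=\varphi-\mathcal Pd\varphi-\pi_0^*\varphi .\]
The operators $\mathcal P$ and $\pi_0^*$ are bounded on every $C^j$. By \ref{X2}, Lemma \ref{Lem::Fix} applies to $\Tc=(0,\mathcal P)$ and gives $\Phi=(t,y-\mathcal P\Phi^*\beta)$. Thus
\[\Phi^*\tau=dy+\mathcal P\Phi^*d\tau+\pi_0^*\Phi^*\beta .\]
Let $e$ be the restriction of $\Phi^*\tau$ to the $t$-directions. The vectors $\partial_{t^j}\Phi$ lie within $C|e|$ of $\V$. Hence the restriction of $\Phi^*d\tau$ to the $t$-directions is $O(\eps|e|)$. The last display gives $\sup|e|\le C\eps\sup|e|$, so $e=0$.
\end{proof}

\subsection{Complex structures with a parameter}

Let $K=\bar B_z\times\overline{\B^q_s}$.

\begin{lem}\label{Lem::T}
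There is a linear operator $\Tc$ from 1-forms on $K$ to functions, bounded from $C^0_d$ to $C^1$ and from $X_d$ to $X^1$, such that on each slice
\begin{equation}\label{Eqn::T}
(\beta'-d_z\Tc\beta)^{0,1}=\Hc\big((d\beta)'\big)^{0,2}.
\end{equation}
\end{lem}
\begin{proof}
Write $\beta=\beta'+\sum b_l\,ds^l$. The 2-form $\psi=d_z\beta'$ and the 1-forms $c_l=\partial_{s^l}\beta'-d_zb_l$ are components of $d\beta$. Let $\Rc$ and $\Hc$ act in $z$, and define
\[\Tc\beta=\Rc\beta'+\Hc(\Rc\psi)^{0,1}.\]
For smooth $\beta$, using $\partial_{s^l}\psi=d_zc_l$, we find
\begin{align*}
d_z\Tc\beta&=\beta'-\Rc\psi+d_z\Hc(\Rc\psi)^{0,1},\\
\partial_{s^l}\Tc\beta&=b_l-\textstyle\int\theta b_l\,+\Rc c_l+\Hc(\Rc d_zc_l)^{0,1}.
\end{align*}
Take $p>4m$. The operators $\Rc$, $d_z\Hc(\Rc\,\cdot)^{0,1}$ and $\Hc(\Rc d_z\,\cdot)^{0,1}$ map $H^{j,p}(B)$ to $H^{j+1/2,p}(B)\subset C^j(\bar B)$. So they are bounded on every $C^j(\bar B)$. They commute with $\partial_s$, hence they are bounded on every $C^j(K)$, and on $X(K)$ by \ref{X2}. The two formulas extend to $C^0_d$ by density, and the mapping properties follow.

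Finally, $d_z\Rc\psi=\psi$, so $\bar\partial(\Rc\psi)^{0,1}=\psi^{0,2}$. The left side of \eqref{Eqn::T} is therefore
\[(\Rc\psi)^{0,1}-\bar\partial\Hc(\Rc\psi)^{0,1}=\Hc\psi^{0,2}.\qedhere\]
\end{proof}

\begin{prop}\label{Prop::NN}
Near $0\in\C^m_z\times\R^q_s$, let $\Se^\bot$ be spanned by $ds$ and $\omega=dz+\beta$, where $\beta\in X_d$ and $\beta(0)=0$. If $d\omega$ vanishes on $\Se\times\Se$, then $\Se$ is represented near $0$ by an $X^1$-chart.
\end{prop}
\begin{proof}
After a dilation, Lemmas \ref{Lem::Fix} and \ref{Lem::T} give an $X^1$-diffeomorphism $\Phi=(z-\Tc\Phi^*\beta,s)$. Put $e=((\Phi^*\omega)')^{0,1}$. Since $\Phi^*\omega=dz+\Phi^*\beta-d\Tc\Phi^*\beta$, formula \eqref{Eqn::T} gives
\[e=\Hc\big((\Phi^*d\omega)'\big)^{0,2}.\]
The vectors $\partial_{\bar z^j}\Phi$ lie within $C|e|$ of $\Se$, so $((\Phi^*d\omega)')^{0,2}=O(\eps|e|)$. Thus $\|e\|_{L^2(B)}\le C\eps\|e\|_{L^2(B)}$ on each slice, and $e=0$. The inverse of $\Phi$ is the required chart.
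\end{proof}

\section{Bishop Discs and the Levi Foliation}\label{Sec::Discs}

In this section and the next, $r=0$, $m,q\ge1$, and $\lambda$ is a Frobenius frame normalized as in Lemma \ref{Lem::Norm}. Here we only use the bound $|\beta|+|d\beta|\le\eps$, and all constants depend only on $m$ and $q$. Our goal is the following.

\begin{prop}\label{Prop::Fol}
Near $0$, the bundle $\E$ is the tangent bundle of a $C^1$-foliation.
\end{prop}

\subsection{Families of discs}

Put $N=2m+q$. We view $\R^N=\C^m\times\R^q$ inside $\C^{m+q}=\{(z,u+iv)\}$, with projection $\pi(z,u+iv)=(z,u)$. Let
\[\tilde\lambda=\pi^*\lambda+(0,i\,dv)=(dz,du+i\,dv)+\pi^*\beta .\]
For a map $\Psi:\D\to\C^{m+q}$ we write $\Phi=\pi\circ\Psi$, and we write $v$ for its $v$-component. Set $\|\Psi\|_*=\|\Psi\|_{L^\infty}+\|\nabla\Psi\|_{L^6}$. We call $\Psi$ a \textbf{disc} if $\|\Psi\|_*\le6$ and
\begin{equation}\label{Eqn::Disc}
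\tilde\lambda(\dzb\Psi)=\dzb\Psi+\beta(\dzb\Phi)=0 .
\end{equation}

Let $\mathcal Cf=\frac1{\pi\zeta}*(1_\D f)$ be the Cauchy transform, and define
\[\Bc_0f(\zeta)=\mathcal Cf(\zeta)+\overline{\mathcal Cf(1/\bar\zeta)},\qquad\Bc f=\Bc_0f-\pi(\Bc_0f(0)).\]
The operator $\Bc$ is bounded from $L^p(\D)$ to $W^{1,p}(\D)$ for $2<p<\infty$ (see \cite{Vekua}). It satisfies $\dzb\Bc f=f$ and $\pi(\Bc f(0))=0$, and the $v$-component of $\Bc f$ vanishes on $\partial\D$. We put $D=\frac34\D$ and $D'=\frac23\D$.

\begin{lem}\label{Lem::Family}
If $H:\D\to\C^{m+q}$ is holomorphic and $\|H\|_*\le5$, there is a unique disc $\Psi=\Psi[H]$ with
\begin{equation}\label{Eqn::Bishop}
\Psi=H-\Bc\big(\beta(\dzb\Phi)\big),
\end{equation}
and $\|\Psi-H\|_*\le C\eps$. Suppose $H$ depends affinely on finitely many real parameters $\tau$, with $|\partial_\tau H|\le1$. Then $\Psi$ is $C^1$ in $(\zeta,\tau)$ for $\zeta\in D$, and there
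\[|\nabla_\zeta\Psi|\le C,\qquad\partial_\tau\Psi=\partial_\tau H+O(\eps).\]
\end{lem}
\begin{proof}
The right side of \eqref{Eqn::Bishop} maps $\{\|\Psi\|_*\le6\}$ to itself. This set is compact in the completion $\mathfrak X$ of $W^{1,6}$ for the norm
\[\|b\|_{\mathfrak X}=\|b\|_{L^6(\partial\D)}+\|b\|_{L^6(\D)}+\sup\nolimits_D|b| .\]
For $b\in W^{1,6}$, the function $b-\Bc_0\dzb b$ is holomorphic. Its imaginary part on $\partial\D$ is $\im b$, and its value at $0$ is the mean of $b$ over $\partial\D$. By the theorem of M. Riesz, $\Bc\dzb$ extends to a bounded operator on $\mathfrak X$.

Given two maps $\Psi_0,\Psi_1$ in the set, put $E=\Phi_1-\Phi_0$ and $\Phi_\kappa=\Phi_0+\kappa E$. The homotopy formula gives
\[\beta(\dzb\Phi_1)-\beta(\dzb\Phi_0)=\dzb b+c,\qquad b=\int_0^1\beta_{\Phi_\kappa}(E)\,d\kappa,\quad c=\int_0^1(d\beta)_{\Phi_\kappa}(E,\dzb\Phi_\kappa)\,d\kappa .\]
Here $\|b\|_{\mathfrak X}+\|c\|_{L^3}\le C\eps\|E\|_{\mathfrak X}$. So the right side of \eqref{Eqn::Bishop} is a contraction in $\mathfrak X$, which proves the first assertion.

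The same formula shows that
\[(I+\mathcal A)(\Psi[H_1]-\Psi[H_0])=H_1-H_0,\]
where $\mathcal A$ is an operator on $\mathfrak X$ of norm $O(\eps)$. In operator norm, $\mathcal A$ depends continuously on the two discs as elements of $W^{1,6}$. Therefore $\tau\mapsto\Psi$ is Lipschitz into $\mathfrak X$, and by compactness it is continuous into $C^0(\bar\D)$. Subtracting two copies of \eqref{Eqn::Bishop} and absorbing the term $C\eps\|\nabla(\Psi_1-\Psi_0)\|_{L^6}$, we see that it is continuous into $W^{1,6}$. The displayed equation now shows that it is $C^1$ into $\mathfrak X$, with $\partial_\tau\Psi=(I+\mathcal A)^{-1}\partial_\tau H$.

On each disc, $\Psi^*\tilde\lambda=P\,d\zeta$ with $P\in L^6$, and $\dzb P=d\lambda(\dzb\Phi,\dz\Phi)\in L^3$. Both depend continuously on $\tau$. By interior regularity, $P$ is bounded and continuous in $\tau$ with values in $W^{1,3}(D)\subset C^0(\bar D)$. Since $\tilde\lambda$ is a continuous coframe, $P$ determines $\nabla_\zeta\Psi$.
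\end{proof}

\subsection{The energy inequality}

The next lemma is the only place where (L) is used.

\begin{lem}\label{Lem::Energy}
Let $\|H\|_*\le4$, and consider $\Psi(\zeta,y)=\Psi[H+y](\zeta)$ for $y\in\B^N$. There is a function $\Lambda\ge0$, with $\|\Lambda(\cdot,y)\|_{L^2(D')}\le C\eps$ for almost every $y$, such that for all $\phi\in C^1_c(D'\times\B^N)$
\begin{equation}\label{Eqn::Energy}
\Big|\int\dz v\;\dzb\phi\,\Big|\le C\int\Big(\eps|\nabla_\zeta v||\nabla_\zeta\phi|+|\nabla_\zeta v|^2|\nabla_y\phi|+\Lambda|\nabla_\zeta v||\phi|\Big).
\end{equation}
If $v\equiv0$, then on $D'\times\B^N$
\begin{equation}\label{Eqn::Riccati}
\dzb(g_k\circ\Phi)=\Theta(\dzb\Phi,\bar L_k).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{Lem::Family}, $\partial_y\Phi=I+O(\eps)$ and $\partial_yv=O(\eps)$. So $(\zeta,y)\mapsto(\zeta,\Phi(\zeta,y))$ is a $C^1$-diffeomorphism of $D\times\B^N$ onto an open subset of $D\times\R^N$. We use it to identify the two sets.

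\smallskip\noindent\textit{Step 1: the structure equations.} Write $\Psi^*\tilde\lambda=P\,d\zeta+\sum Q_l\,dy^l$, with continuous coefficients. Since $d\Psi^*\tilde\lambda=\Phi^*d\lambda$,
\begin{equation}\label{Eqn::Structure}
\dzb P=d\lambda(\dzb\Phi,\dz\Phi),\qquad\dzb Q_l=d\lambda(\dzb\Phi,\partial_{y^l}\Phi),\qquad\partial_{y^l}P=\dz Q_l+O(\eps).
\end{equation}
Each $Q_l$ is a constant plus $O(\eps)$, and $\dzb Q_l=O(\eps)$. The interior $L^2$-estimate for $\dzb$ shows that $P\in W^{1,2}_{\rm loc}$, and that $\Lambda:=\eps+|\nabla_yP|$ satisfies the stated bound.

\smallskip\noindent\textit{Step 2: a vector field.} Split $P=(P_\omega,P_\nu)$ according to $\lambda=(\omega,\nu)$. Put
\[\Lb=\sum_j\overline{P_\omega^j}\,L_j,\qquad U=\dzb\Phi-\Lb .\]
By \eqref{Eqn::Disc} we have $\omega(U)=\bar\omega(U)=0$ and $\nu(U)=-i\dzb v$. Hence $|U|\le C|\nabla_\zeta v|$.

Let $\Lc$ be the vector field $\dzb+\Lb$ on $D\times\R^N$. In the coordinates $(\zeta,y)$,
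\[\Lc=\dzb+V\cdot\nabla_y,\qquad V=-(\partial_y\Phi)^{-1}U=O(|\nabla_\zeta v|).\]

Consider the complex volume form $\vol=\bar\omega^1\wedge\dots\wedge\bar\omega^m\wedge\Omega$ on $\R^N$. Up to sign, $\iota_{L_j}\vol$ is the same product with $\bar\omega^j$ omitted. So it is of class $C^0_d$, and the divergence of $L_j$ with respect to $\vol$ is continuous and $O(\eps)$. Multiplying (L) by the $\bar\omega^i$ with $i\ne j$ gives
\[\divg(g_kL_j)=g_k\divg L_j+\Theta(L_j,\bar L_k).\]
In the coordinates $(\zeta,y)$, the form $d\bar\zeta\wedge d\zeta\wedge\vol$ is a constant times $\rho$ times Lebesgue measure, where $\rho=1+O(\eps)$ is continuous. The divergence of $\Lc$ with respect to this form is $\sum_j(L_j\overline{P_\omega^j}+\overline{P_\omega^j}\divg L_j)$. It is $O(\Lambda)$, because $L_j$ differentiates only in $y$. Thus, for compactly supported $\varphi\in W^{1,2}$,
\begin{equation}\label{Eqn::Parts}
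\int\rho\,\Lc\varphi=-\int\rho\,\varphi\divg\Lc,\qquad\int\rho\,g_k\,\Lc\varphi=-\int\rho\,\varphi\big(\Theta(\Lb,\bar L_k)+g_k\divg\Lc\big).
\end{equation}

If $v\equiv0$, then $\Lc=\dzb$ and $\Lb=\dzb\Phi$. In this case \eqref{Eqn::Parts} computes $\dzb\rho$ and $\dzb(\rho g_k)$ as $L^2_{\rm loc}$-functions. The functions $\rho$ and $\rho g_k$ are continuous, so the quotient rule holds by mollification. It gives \eqref{Eqn::Riccati}.

\smallskip\noindent\textit{Step 3: the inequality.} Put $\gamma=P_\nu-gP_\omega$. Since $\dz\Phi=\bar\Lb+\bar U$ and $\nu(\bar\Lb)=gP_\omega$, we have $\gamma=\nu(\bar U)+i\dz v$. As $\nu-\bar\nu=O(\eps)$,
\begin{equation}\label{Eqn::gamma}
\gamma=2i\,\dz v+O(\eps|\nabla_\zeta v|).
\end{equation}
Apply the first identity of \eqref{Eqn::Parts} to $\phi P_\nu$ and the second to $\phi P_\omega^k$. Summing over $k$ and subtracting,
\[\int\rho\,\gamma\,\Lc\phi=-\int\rho\,\phi\,\big(\Lc P_\nu-g\,\Lc P_\omega-\Theta(\Lb,\bar\Lb)+\gamma\divg\Lc\big).\]
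By the first equation in \eqref{Eqn::Structure},
\[\Lc P_\nu-g\,\Lc P_\omega=\Theta(\Lb+U,\bar\Lb+\bar U)+O(|V||\nabla_yP|).\]
Also $\Theta=O(\eps)$, and $\Lb$ and $U$ are bounded. So the bracket is $O(\Lambda|\nabla_\zeta v|)$. Inserting \eqref{Eqn::gamma} and $\Lc\phi=\dzb\phi+V\cdot\nabla_y\phi$ on the left gives \eqref{Eqn::Energy}.
\end{proof}

\begin{lem}[The height is almost harmonic]\label{Lem::Harm}
Let $\Psi$ be a disc with $\|\Psi\|_*\le3$. Then for all $\chi\in C_c^\infty(\frac12\D)$,
\[\Big|\int_\D v\,\Delta\chi\Big|\le C\eps^{1/4}\|\chi\|_{C^2}\,\osc_\D v .\]
\end{lem}
\begin{proof}
The map $H=\Psi+\Bc(\beta(\dzb\Phi))$ is holomorphic, $\|H\|_*\le4$, and $\Psi=\Psi[H]$. Put $\ell=\osc_\D v$. The case $\ell=0$ is trivial. If $\ell\ge\eps^{3/4}$, the estimate holds because $v$ is within $C\eps$ of a harmonic function. So assume $0<\delta:=\ell/\sqrt\eps\le\eps^{1/4}$.

Extend $\Psi$ to the family of Lemma \ref{Lem::Energy}. Only derivatives of $v$ occur in \eqref{Eqn::Energy}, so we may subtract the constant $v(0,0)$ from $v$. Then on $D\times\B^N$
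\[|v|\le\ell+C\eps|y|\le C\sqrt\eps\,(\delta+|y|).\]
Choose cutoffs $\chi_0\in C_c^\infty(D')$ and $\chi_1\in C_c^\infty(\B^N)$, with values in $[0,1]$, equal to $1$ on $\frac12\D$ and $\frac12\B^N$ respectively. Put
\[\varpi(y)=\chi_1(y)\,(1+|y|^2/\delta^2)^{-N-3},\qquad J=\int\chi_0^2\,\varpi\,|\nabla_\zeta v|^2 .\]
Since $\delta^{2N+6}\le\eps\delta^{N+2}=\ell^2\delta^N$, we have
\[|v||\nabla\varpi|\le C\sqrt\eps\,\varpi+C\ell^2\delta^N,\qquad\int_{D'\times\B^N}\varpi\,(1+\Lambda^2)|v|^2\le C\ell^2\delta^N .\]
Apply \eqref{Eqn::Energy} to each component $v^j$ with $\phi=v^j\chi_0^2\varpi$, and sum over $j$. Using $|\nabla_yv|\le C\eps$, $|\nabla_\zeta v|\le C$ and the Cauchy-Schwarz inequality, we get
\[J\le C\sqrt\eps\,J+C\ell^2\delta^N+C(J\ell^2\delta^N)^{1/2}.\]
Hence $J\le C\ell^2\delta^N$. That is, the average of $|\nabla_\zeta v|^2$ over $\frac12\D\times\delta\B^N$ is at most $C\ell^2$.

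Now use $\phi=\chi(\zeta)\vartheta_\delta(y)$ in \eqref{Eqn::Energy}, where $\vartheta_\delta$ is a standard mollifier supported in $\delta\B^N$. This gives
\[\Big|\int v\,\Delta\chi\;\vartheta_\delta\Big|\le C\|\chi\|_{C^1}(\eps\ell+\ell^2/\delta)\le C\sqrt\eps\,\ell\,\|\chi\|_{C^1}.\]
On the support of $\vartheta_\delta$ we have $|v(\zeta,y)-v(\zeta,0)|\le C\eps\delta=C\sqrt\eps\,\ell$, and the lemma follows.
\end{proof}

\begin{lem}[Attached discs lie in $\R^N$]\label{Lem::Attached}
If $\eps$ is small enough, every disc with $\|\Psi\|_*\le3$ and $v|_{\partial\D}=0$ has $v\equiv0$.
\end{lem}
\begin{proof}
Suppose not. Then there are $\eps_j\to0$, corresponding frames, and such discs with $v_j\not\equiv0$. Extend $v_j$ by zero to $\C$, and let $M_j$ be its $C^{0,1/2}$-seminorm. This is finite since $W^{1,6}\subset C^{0,2/3}$. Choose $\zeta_j,\zeta_j'\in\bar\D$, at a distance $R_j>0$, with $|v_j(\zeta_j)-v_j(\zeta_j')|\ge\frac12M_jR_j^{1/2}$. Put
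\[\tilde v_j(\zeta)=\frac{v_j(\zeta_j+R_j\zeta)-v_j(\zeta_j)}{M_jR_j^{1/2}} .\]
A subsequence converges locally uniformly to a nonconstant function $\tilde v$ with $C^{0,1/2}$-seminorm at most $1$. We may assume that the domains $R_j^{-1}(\D-\zeta_j)$ converge to a set $G$ which is a round disc, a half-plane, or $\C$. The function $\tilde v$ is constant outside $G$.

Restricting a disc $\Psi$ to a round subdisc of $\D$ and rescaling to $\D$ preserves \eqref{Eqn::Disc} and does not increase $\|\Psi\|_*$. So Lemma \ref{Lem::Harm} applies on every subdisc, and $\tilde v$ is harmonic in $G$. If $G$ is bounded, $\tilde v$ is constant by the maximum principle. In the other cases it is constant by Liouville's theorem, applied after a reflection when $G$ is a half-plane. This is a contradiction.
\end{proof}

\subsection{Construction of the leaves}

\begin{proof}[Proof of Proposition \ref{Prop::Fol}]
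For $a\in\C^m$ with $|a|<\frac12$ and $y\in\B^N$, consider $\Psi=\Psi[(a\zeta,0)+y]$. These discs satisfy $\|\Psi\|_*\le3$, $v|_{\partial\D}=0$ and $\Phi(0)=y$. By Lemma \ref{Lem::Attached}, $v\equiv0$. So $\dzb\Phi$ is a section of $\Se$, and \eqref{Eqn::Riccati} holds on each disc.

Let $\tau$ be a real coordinate of $a$. Put $Q=\lambda(\partial_\tau\Phi)=(Q_\omega,Q_\nu)$ and $\xi=\eta(\partial_\tau\Phi)=Q_\nu-gQ_\omega$. We claim that $\xi=0$ on $D'$. The vector
\[W=\partial_\tau\Phi-\sum_k\big(Q_\omega^k\bar L_k+\overline{Q_\omega^k}L_k\big)\]
is real, and $\omega(W)=0$, $\nu(W)=\xi$. Hence $|W|\le C|\xi|$ and $|\im\xi|\le C\eps|\xi|$. As in \eqref{Eqn::Structure}, $\dzb Q=d\lambda(\dzb\Phi,\partial_\tau\Phi)$. Together with \eqref{Eqn::Riccati} and (I), this gives
\[\dzb\xi=\Theta\Big(\dzb\Phi,\ \partial_\tau\Phi-\sum_kQ_\omega^k\bar L_k\Big)=\Theta(\dzb\Phi,W)=O(|\xi|).\]
Therefore the continuous function $f=\sum_j(\xi^j)^2$ satisfies $\re f\ge\frac12|\xi|^2$ and $|\dzb f|\le C|f|$. Also $f(0)=0$, since $\Phi(0)$ does not depend on $a$.

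By the similarity principle \cite{Vekua}, $f$ is the product of a holomorphic function and a continuous function without zeros. If $f\not\equiv0$, then $f$ has nonzero winding number on small circles around $0$. This is impossible because $\re f\ge0$. So $\xi=0$, which means $\partial_\tau\Phi\in\E$.

By Lemma \ref{Lem::Family}, the map $(a,s)\mapsto\Psi[(a\zeta,s)](\frac12)\in\R^N$ is $C^1$ and fixes $0$. Its differential is within $C\eps$ of that of $(a,s)\mapsto(a/2,s)$. It is therefore a local $C^1$-diffeomorphism, and it carries the $a$-directions onto $\E$.
\end{proof}

\section{Regularity of the Levi Foliation}\label{Sec::Reg}

By Proposition \ref{Prop::Fol}, the leaves near $0$ are graphs $u=h(z,s)$ with $h(0,s)=s$, and $\Phi(z,s)=(z,h(z,s))$ is a local $C^1$-diffeomorphism.

\begin{prop}\label{Prop::Reg}
The map $\Phi$ is of class $X^1$ near $0$.
\end{prop}

We first treat a linear problem on $B$. Let $\Upsilon_0=dz^1\wedge\dots\wedge dz^m$. Let $E$ be a $q\times q$ matrix, $\Upsilon$ an $m$-form of class $C^0_d$, and $\Gamma$ a $q\times q$ matrix of $(m+1)$-forms, all continuous on $\bar B$. We regard
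\[\cf=(E-I,\ \Upsilon-\Upsilon_0,\ d\Upsilon,\ \Gamma)\]
as a point in the Banach space of all quadruples of continuous tensors of these types. Fix $p>2m$.

\begin{lem}\label{Lem::Linear}
On a neighborhood of $\cf=0$ there are real-analytic maps $\mathcal G$ and $\mathcal F$ with the following properties. The value $\mathcal G(\cf)$ is a linear map $\R^q\to L^p(B;\R^q)$, the value $\mathcal F(\cf)$ is a real $q\times q$ matrix, and $\mathcal F(0)=I$. Every continuous \emph{real} solution $f:\bar B\to\R^q$ of
\begin{equation}\label{Eqn::Linear}
d(Ef\,\Upsilon)=\Gamma f
\end{equation}
satisfies $f=\mathcal G(\cf)\int\theta f$ and $f(0)=\mathcal F(\cf)\int\theta f$.
\end{lem}
\begin{proof}
For an $(m+1)$-form $\varphi$, let $[\varphi]$ be the $(0,1)$-form with $[\varphi]\wedge\Upsilon_0=\varphi^{m,1}$. Then \eqref{Eqn::Linear} gives
\[\bar\partial f=\big[\Gamma f-d(Ef\,\Upsilon-f\,\Upsilon_0)\big].\]
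Since $f$ is real, $df=2\re\bar\partial f$. Applying $\Rc:H^{-1,p}\to L^p$, we get $f=\int\theta f+\mathcal A_0(\cf)f$. Here $\mathcal A_0$ is a polynomial in $\cf$ with values in the bounded operators on $L^p$, and $\mathcal A_0(0)=0$. Let $\mathcal G(\cf)$ be the restriction of $(I-\mathcal A_0(\cf))^{-1}$ to constants.

Take $\chi,\chi_1\in C_c^\infty(B)$ with $\chi(0)=1$ and $\chi_1=1$ on the support of $\chi$. Let $\mathcal K$ be convolution with the Bochner-Martinelli kernel. It gains one derivative, and $\mathcal K\bar\partial$ is the identity on compactly supported distributions. The function $\tilde f=\chi Ef$ satisfies
\[\tilde f+\mathcal A_1\tilde f=\mathcal K\big[d\chi\wedge Ef\,\Upsilon+\chi\Gamma f\big],\qquad\mathcal A_1\varphi:=\mathcal K\big[d(\chi_1\varphi(\Upsilon-\Upsilon_0))\big].\]
The operator $\mathcal A_1$ has small norm on $L^p(B)$. On $W^{1,p}(B)$ it is given by
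\[\mathcal A_1\varphi=\mathcal K\big[d(\chi_1\varphi)\wedge(\Upsilon-\Upsilon_0)+\chi_1\varphi\,d\Upsilon\big].\]
So it has small norm there too, and it depends linearly on $\cf$. By uniqueness in $L^p$, the function $\tilde f$ is given by the Neumann series in $W^{1,p}\subset C^0$. Substituting $f=\mathcal G(\cf)\int\theta f$ in the right side, we obtain $f(0)=\re(E(0)^{-1}\tilde f(0))$ as an analytic function of $\cf$ applied to $\int\theta f$. This defines $\mathcal F$. For $\cf=0$ the constants are solutions, so $\mathcal F(0)=I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop::Reg}]
The bundle $\E$ is of class $X$, so $\nabla_zh=G\circ\Phi$ with $G\in X$. Consider the $X_d$-form
\[\Xi=\nu\wedge\omega^1\wedge\dots\wedge\omega^m=\eta\wedge\omega^1\wedge\dots\wedge\omega^m .\]
It vanishes on the leaves. Cartan's formula therefore gives
\[d_z(\iota_{\partial_{s^l}}\Phi^*\Xi)'=-(\iota_{\partial_{s^l}}\Phi^*d\Xi)' .\]
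On each leaf this is \eqref{Eqn::Linear} for $f=\partial_{s^l}h$, with
\[E=\eta(\partial_u)\circ\Phi,\qquad\Upsilon=\big(\Phi^*(\omega^1\wedge\dots\wedge\omega^m)\big)',\qquad\Gamma f=-\sum_jf^j\big(\Phi^*\iota_{\partial_{u^j}}d\Xi\big)' .\]
Restriction to a leaf involves only $\nabla_zh=G\circ\Phi$. So the coefficients have the form $\cf=\cf_0\circ\Phi$, where $\cf_0\in X$ and $\cf_0=O(\eps)$.

We claim that if $\cf$ and $G\circ\Phi$ belong to an admissible class $Y$ near $0$, then $\Phi\in Y^1$ near $0$. After a dilation we may work on $2B\times\B^q$. For $|z_0|<\frac12$ put
\[\mathsf M(z_0,s)=\int\theta(z-z_0)\,\partial_sh(z,s),\]
where the integral is taken in $z$. The map $(z_0,s)\mapsto\cf(z_0+\cdot,s)\in C^0(\bar B)$ is of class $Y$. Lemma \ref{Lem::Linear} gives
\begin{equation}\label{Eqn::Boot}
\partial_sh(z_0,s)=\mathcal F(\cf(z_0+\cdot,s))\,\mathsf M(z_0,s),\qquad\partial_sh(\cdot,s)=\mathcal G(\cf(\cdot,s))\,\mathsf M(0,s).
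\end{equation}
Since $\partial_sh(0,s)=I$, the first identity shows that $\mathsf M(0,s)=\mathcal F(\cf(\cdot,s))^{-1}$ is of class $Y$. By the second, $s\mapsto\partial_sh(\cdot,s)\in L^p(B)$ is of class $Y$. Hence $\mathsf M$ is of class $Y$ in $(z_0,s)$. The first identity now gives $\partial_sh\in Y$, which proves the claim.

We start from $\Phi\in C^1$ and apply the claim finitely many times. If $X=C^{k,\mu}$, we take $Y=C^1,\dots,C^k$ in turn, and then $Y=X$. If $X=\Co^\sigma$, we take $Y=\Co^{\sigma_j}$, where $0<\sigma_1<1$ and the $\sigma_j$ increase to $\sigma$ in steps smaller than $1$. At each stage the regularity of $\Phi$ already obtained puts $\cf_0\circ\Phi$ and $G\circ\Phi$ in $Y$.
\end{proof}

\section{The Complex Frobenius Theorem: Proof of the Criterion}\label{Sec::Proof}

\begin{proof}[Proof of Theorem \ref{Thm::Main}]
(a)$\Rightarrow$(b). The frame $\lambda=(dF'',dF''')$ is of class $X$ and closed, and it has $g=0$.

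\smallskip
(b)$\Rightarrow$(a). Normalize $\lambda$ by Lemma \ref{Lem::Norm}. The real forms $\re\omega,\im\omega,\re\nu$ are independent near $0$ and annihilate $\V$. As $\V$ has rank $r$, it is their common kernel. By (I) their differentials vanish on $\V\times\V$. So Proposition \ref{Prop::Real} gives an $X^1$-change of coordinates, preserving $t$ and fixing $\{t=0\}$, after which $\V$ is spanned by the $\partial_{t^j}$.

In the new coordinates $\iota_{\partial_{t^j}}\lambda=0$. By (I), $\iota_{\partial_{t^j}}d\lambda=A_j\lambda$ with continuous matrices $A_j$. Cartan's formula gives the linear equations $\partial_{t^j}\lambda=A_j\lambda$, so $\Se^\bot$ does not depend on $t$. Thus $\Se$ is the product of $\C T\R^r$ with a structure of type $(0,m,q)$ on $\{t=0\}$. The restriction of $\lambda$ is a Frobenius frame of class $X_d$ for this structure: choose the $L_k$ tangent to the slices, and pull back (I) and (L). It remains to treat the case $r=0$. The chart for $\Se$ will then have $F'=t$, which is smooth.

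Let $r=0$. If $m=0$ there is nothing to prove. If $q=0$, apply Proposition \ref{Prop::NN}. Otherwise, Propositions \ref{Prop::Fol} and \ref{Prop::Reg} give an $X^1$-diffeomorphism $\Phi(z,s)=(z,h(z,s))$ with $\Phi^*\E=\ker ds$. The annihilator of $\Phi^*\Se$ is spanned by $ds$ and $\Phi^*\omega$. The form $\Phi^*\omega$ is of class $X_d$, equals $dz$ at $0$, and its differential vanishes on $\Phi^*\Se\times\Phi^*\Se$. Proposition \ref{Prop::NN} now gives the chart.

\smallskip
Finally, assume (a) and let $\lambda$ be any adapted $C^0_d$-frame. In the chart $F$ the bundle $\Se^\bot$ is constant. So the mollifications of $\lambda$ are smooth adapted frames for the same bundle, and they satisfy (I) and (L). The mollified forms, their differentials, and the corresponding $g$ and $L_k$ (taken tangent to the slices $t=\text{const}$) converge locally uniformly. Hence $\lambda$ satisfies (I) and (L).
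\end{proof}

\begin{proof}[Proof of Corollaries \ref{Cor::C1} and \ref{Cor::Emb}]
A $C^1$-complex Frobenius structure has a $C^1$ Frobenius frame. By Theorem \ref{Thm::Main} with $X=C^0$, all of its adapted $C^0_d$-frames are Frobenius frames. This gives the criterion in Corollary \ref{Cor::C1}. The last assertion there holds because a frame of class $X^1$ is of class $X_d$.

For Corollary \ref{Cor::Emb}, write $M$ locally as an $X^1$-graph and take $\lambda=(dz,dw)|_M$. Then $d\lambda=0$, and (L) becomes $d(g_k\Omega)=0$. This is the weak form of the tangential Cauchy-Riemann equations.
\end{proof}

\section{The Coordinate Vector Fields and Their Sharpness}\label{Sec::Sharp}

We use the Leibniz formula
\[\Delta_y^k(f_1f_2)=\sum_{j=0}^k\binom kj\,\Delta_y^jf_1\cdot(\Delta_y^{k-j}f_2)(\cdot+jy).\]
If $f_1\in\Co^{\alpha-}$ and $f_2\in\Co^{\tau-}$ with $\tau>0$, then the terms with $0<j<k$ are
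\begin{equation}\label{Eqn::Cross}
O(|y|^e)\quad\text{for every }e<\min\big(k,\ 1+\tau,\ \alpha+\min(1,\tau)\big).
\end{equation}
For $\tau=\alpha$ they are $O(|y|^\alpha)$.

The class $\Co^{\alpha,\log}$ is an algebra, stable under inversion of matrices. It is also invariant under $\Co^\alpha$-diffeomorphisms. This follows from the chain rule, since $\Co^{\alpha-1,\log}$ is an interpolation space between $\Co^{\alpha-1-\kappa}$ and $\Co^{\alpha-1+\kappa}$ for small $\kappa>0$.

\subsection{At most one logarithm is lost}

\begin{proof}[Proof of Theorem \ref{Thm::Fields}]
Theorem \ref{Thm::Main} gives a $\Co^\alpha$-chart near $p_0$ with $F'$ smooth. We may replace $F'''$ by any $q$ independent first integrals of $\E$. By Proposition \ref{Prop::Real} applied to $\E$, these can be taken in $\Co^{\alpha_2}$.

The field $F^*\Coorvec{t^j}$ is the unique section $T$ of $\V$ with $dF'^i(T)=\delta^i_j$. Since $F'$ is smooth and $\V\in\Co^{\alpha_1}$, this field is $\Co^{\alpha_1}$.

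Put $Z=F''$, and choose a smooth $\C^m$-valued function $x$ with $dx=dZ$ at $p_0$. Let $L_j$ be the section of $\Se$ with $L_jF'=0$ and $L_j\bar x^l=\delta_j^l$. These are $\Co^\alpha$-vector fields, and $F^*\Coorvec{\bar z}=(L\bar Z)^{-1}L$. In the $\Co^\alpha$-chart $(t,x,s)=(F',x,F''')$ we have $L=\partial_{\bar x}+A\,\partial_x$ with $A\in\Co^\alpha$. So it suffices to prove that $\nabla_xZ\in\Co^{\alpha,\log}$ in this chart.

Fix $0<\kappa<\min(1,\alpha-1)$. For a function $w$ on a ball in $\C^m$ and $0<\varrho<\frac12$, we have on a smaller ball
\begin{equation}\label{Eqn::Log}
|\nabla w|\le C\big(\|\bar\partial w\|_{L^\infty}+\|w\|_{L^\infty}\big)\log\tfrac1\varrho+C\varrho^\kappa\|w\|_{C^{1,\kappa}}.
\end{equation}
Indeed, after multiplying by a cutoff, the Littlewood-Paley piece of $\nabla w$ at frequency $2^j$ is bounded both by $C(\|\bar\partial w\|_{L^\infty}+\|w\|_{L^\infty})$ and by $C2^{-j\kappa}\|w\|_{C^{1,\kappa}}$. On each slice $(t,s)=\text{const}$, the map $Z$ is a $C^{1,\kappa}$-chart with uniform bounds, in which $L$ is an invertible matrix times $\partial_{\bar z}$. So \eqref{Eqn::Log} holds on the slices with $L$ in place of $\bar\partial$.

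Apply it to $w=\Delta_y^kZ$, where $y$ is an increment in all the variables, with $\varrho=|y|^{\alpha/\kappa}$. We have $\|w\|_{L^\infty}\le C|y|^\alpha$ and $\|w\|_{C^{1,\kappa}}\le C$. Since $LZ=0$,
\[Lw=-\sum_{j=1}^k\binom kj\,\Delta_y^jA\cdot(\Delta_y^{k-j}\partial_xZ)(\cdot+jy).\]
The term $j=k$ is $O(|y|^\alpha)$. By \eqref{Eqn::Cross} with $\tau=\alpha-1$, we get $Lw=O(|y|^e)$ for all $e<\alpha$. Then \eqref{Eqn::Log} gives $\nabla_xZ\in\Co^{\alpha-}$. We can now use \eqref{Eqn::Cross} with $\tau=\alpha$ to get $Lw=O(|y|^\alpha)$. A second application of \eqref{Eqn::Log} gives $|\Delta_y^k\nabla_xZ|\le C|y|^\alpha\log\frac1{|y|}$.
\end{proof}

\subsection{The logarithm is necessary}

As in \cite{YaoCk,Yao}, the example comes from the unboundedness of the Beurling transform on $L^\infty$. Here it can be written in closed form.

\begin{proof}[Proof of Theorem \ref{Thm::Sharp}]
Near $0\in\C_x\times\R_s$ put $b=\max(s,0)^\alpha$ and $R=|x|^2+s^2$. Define
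\[Z=xR^{\,b},\qquad a=\frac{b\,x^2}{R+b|x|^2},\qquad L=\partial_{\bar x}-a\,\partial_x,\]
with $Z(0)=a(0)=0$, and let $\Se$ be spanned by $L$. For small $\delta$, the functions $\delta^{-\alpha}a(\delta\,\cdot)$ are bounded in $\Co^\alpha$ on the shell $\{\frac14<R<4\}$. Hence $a\in\Co^\alpha$, and $\Se$ is a $\Co^\alpha$-complex Frobenius structure. We compute
\[\partial_xZ=R^{\,b-1}(R+b|x|^2),\qquad\partial_{\bar x}Z=a\,\partial_xZ .\]
So $(Z,s)$ is a $C^1$-chart representing $\Se$ near $0$.

Let $F$ be any $C^1$-chart representing $\Se$ near $0$. Then $F''=H(Z,s)$, where $H$ is holomorphic in $Z$ and $\partial_ZH\neq0$. Write $F^*\Coorvec{\bar z}=cL$. The identity $cL\overline{F''}=1$ gives
\[\bar c\,(1-|a|^2)\,\partial_xZ=1/\partial_ZH(Z,s).\]
Fix a small $\varrho>0$, and let $M(s)$ be the mean of the left side over the circle $|x|=\varrho$. The map $x\mapsto Z$ preserves arguments and sends this circle to a circle centered at $0$. By the mean value property, $M(s)=1/\partial_ZH(0,s)\ne0$. Evaluating at $x=0$, we get
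\[\bar c(0,s)=M(s)\,(1+e(s)),\]
where $e(s)=0$ for $s\le0$, and $e(s)=s^{-2s^\alpha}-1\sim2s^\alpha\log\frac1s$ as $s\to0^+$.

Suppose that $\Delta_y^kc=o(|y|^\alpha\log\frac1{|y|})$ uniformly near $0$. Then $c\in\Co^{\alpha-}$. The factor $(1-|a|^2)\partial_xZ$ is $\Co^\alpha$ near $|x|=\varrho$. So by \eqref{Eqn::Cross}, $\Delta_y^kM=o(|y|^\alpha\log\frac1{|y|})$ as well. For $y>0$, the $k$-th differences in $s$ at the point $s=-(k-1)y$ satisfy
\[\Delta_y^k\bar c(0,\cdot)-\Delta_y^kM=M(y)e(y)\sim2M(0)\,y^\alpha\log\tfrac1y .\]
This is a contradiction. Since $F^*\Coorvec z$ is the conjugate of $cL$, the theorem follows.
\end{proof}

\end{document}
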